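\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\rmax}{r_{\rm max}}
\newcommand{\rv}{\rho_{\rm vac}}
\newcommand{\dd}{{\rm d}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bv}{{\bf v}}

\begin{document}

\title{Many-Body Scales Set by the Cosmological Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A positive cosmological constant confines the bound orbits around a point mass $M$
to the radius $\rmax=(3GM/\Lambda)^{1/3}$. Working in the Newtonian limit, we
determine what replaces this scale for a self-gravitating system, assuming neither
symmetry nor equilibrium. For $N$ equal masses the answer is exact: no body on a
bound motion is ever farther from the centre of mass than the end point of the static
collinear chain, which lies at $(3\ln N+O(1))^{1/3}\rmax$. There is also an optimal
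cut-off on the velocity with which such a system may expand. We give explicit bounds
for unequal masses. For a fluid or a collisionless gas whose density does not exceed
$2\Delta\rv$, the largest possible radius is
$(\frac32\ln\Delta+\frac32\ln\ln\Delta+O(1))^{1/3}\rmax$. Below nuclear density
no bound system reaches $5.5\,\rmax$.
\end{abstract}

\section{Introduction}

A scale derived for one test particle is of use in astrophysics to the extent that it
survives when all bodies move and attract each other. A case in point is the radius
\begin{equation}\label{rmax}
\rmax=\left(3r_{\rm s}r_\Lambda^2\right)^{1/3},\qquad r_{\rm s}=GM,\qquad
r_\Lambda=\Lambda^{-1/2},
\end{equation}
beyond which the Schwarzschild-de Sitter space-time has no bound orbits
\cite{SH,BBN}. Balaguera-Antol\'{\i}nez, B\"ohmer and Nowakowski \cite{BBN} compared
this radius with the sizes of star clusters, galaxies and galaxy clusters. They argued
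heuristically that the scale should change little on passing from two bodies to many.

Since then the two-body problem has been analysed in detail \cite{EK,BM}, and
(\ref{rmax}) has been identified as the maximum turnaround radius of a spherical
structure \cite{PT}. Departures from spherical symmetry have been treated to leading
order \cite{GF,BT} and for homogeneous ellipsoids in equilibrium \cite{BMN}. Static
systems of $N$ point masses are the central configurations of celestial mechanics
(see e.g.\ \cite{EG}). The best general bound on their radius $R$ known to us is due
to Moczurad and Zgliczy\'nski \cite[Theorem 11]{MZ}, and reads
\begin{equation}\label{MZ}
(R/\rmax)^3\le\tfrac{27}{4}(N-2)^2,\qquad N\ge4,
\end{equation}
with $M$ the total mass. We know of no optimal bound that covers arbitrary shapes and
arbitrary motion.

Such bounds are derived below. Section 3 gives the exact maximal extension of $N$ equal
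masses, and Section 4 the corresponding velocity cut-off. Sections 5 and 6 treat unequal
masses and continuous matter, and Section 7 shows that the logarithmic bounds found there
are optimal up to an additive constant in $(R/\rmax)^3$. As in \cite{MZ}, we sum the
equations of motion over a group of bodies, so that the forces inside the group cancel.
The new step is to select the group at each instant by a maximum principle. This choice
controls the remaining force, however close the encounters are. The tools are those of
majorization \cite{MOA}, used in the spirit of the comparison of mass concentrations for
elliptic equations \cite{Tal}.

\section{Scales and equations of motion}

We put $c=1$ and $\Lambda=3H^2=8\pi G\rv$. Unless stated otherwise, masses are measured in
units of the total mass $M$, lengths in units of $\rmax$ and times in units of $1/H$. In the
Newtonian limit with $\Lambda$ \cite{GP}, point masses obey
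\begin{equation}\label{eom}
\ddot\bx_i=\bx_i+\bg(\bx_i),\qquad
\bg(\bx_i)=\sum_{j\ne i}m_j\frac{\bx_j-\bx_i}{|\bx_j-\bx_i|^3},
\end{equation}
and we consider solutions without collisions. Continuous matter with Newtonian field $\bg$ obeys
\begin{equation}\label{fluid}
\partial_t\rho+\nabla\cdot(\rho\bv)=0,\qquad
\partial_t(\rho\bv)+\nabla\cdot(\rho\,\bv\otimes\bv+\Pi)=\rho\,(\bx+\bg).
\end{equation}
We require the pressure tensor $\Pi$ to be positive semi-definite and to vanish outside the
matter. This covers dust, perfect fluids with $p\ge0$ and collisionless matter. Weak solutions
are admitted, provided $\rho$ is bounded and weakly continuous in time, and occupies a bounded
region during each bounded time interval.

The equations keep their form in the centre of mass frame, which we use throughout. Let
$\ell(t)$ be the largest distance of matter from the origin. We call a solution \emph{bound}
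if it exists for all $t$ and $\ell=o(e^{|t|})$ as $t\to\pm\infty$. We call it \emph{future bound}
if this holds for $t\ge0$. Thus we ask only that the system grow more slowly than the Hubble
flow. Every motion that remains in a finite region qualifies. The same terms apply to the
orbit of a test body.

We shall use an elementary maximum principle. Write $a_+=\max(a,0)$. Let $f$ be continuous for
$t\ge0$, with $f_+=o(e^t)$, and suppose that
\begin{equation}\label{mp}
\liminf_{\tau\to0}\frac{f(t+\tau)+f(t-\tau)-2f(t)}{\tau^2}\ge f(t)
\qquad\mbox{whenever } t>0,\ f(t)>0 .
\end{equation}
Then
\begin{equation}\label{decay}
f(t)\le f(0)_+\,e^{-t}.
\end{equation}
Indeed, otherwise $f-f(0)_+e^{-t}-\delta e^t$ has a positive interior maximum for small
$\delta>0$. At this maximum the left side of (\ref{mp}) is at most
$f(0)_+e^{-t}+\delta e^t<f$, a contradiction. If the hypotheses hold on the whole real line,
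with $f_+=o(e^{|t|})$, we can send the initial time to $-\infty$ and obtain $f\le0$. To verify
(\ref{mp}) at a given instant, it suffices to do so for a function which touches $f$ from
below at that instant.

\section{Extension for equal masses}

Let $m_i=1/N$ with $N\ge2$. Equation (\ref{eom}) has a static solution $\bx_i=\xi_i\bn$, where
$\bn$ is any unit vector and $\xi_1>\dots>\xi_N$. This is Moulton's configuration \cite{Mou},
which we call the chain. It is the unique minimum of the strictly convex function
$\frac12\sum_i\xi_i^2+\frac1N\sum_{i<j}(\xi_i-\xi_j)^{-1}$ on ordered configurations, and
therefore $\xi_{N+1-i}=-\xi_i$. One finds $\xi_1=1/2$ for $N=2$ and $\xi_1=(5/12)^{1/3}$ for
$N=3$. The numbers $N^{1/3}\xi_i$ are the scaled positions of ions in a linear trap, tabulated
in \cite{Jam}. Adding the first $k$ equilibrium conditions gives
\begin{equation}\label{sigma}
\sigma_k\equiv\sum_{i\le k}\xi_i=\frac1N\sum_{i\le k<j}\frac1{(\xi_i-\xi_j)^2}>0,
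\qquad 1\le k<N,
\end{equation}
while $\sigma_N=0$.

We measure the size of an arbitrary configuration by
\begin{equation}\label{rdef}
r=\max_A\frac1{\sigma_{|A|}}\Big|\sum_{i\in A}\bx_i\Big| ,
\end{equation}
where $A$ runs over the non-empty proper subsets of the bodies. For $N=2$ this is the separation.
In general $|\bx_i|\le r\xi_1$, and $r$ is at most a constant times $\ell$. We now show that $r$
obeys the radial equation of a single test particle, as an inequality.

Fix an instant $t_0$ and a maximizing set $A$, with $k=|A|$. Let $\bn$ be the direction of
$\sum_{i\in A}\bx_i$ and put $y_i=\bn\cdot\bx_i$. Exchanging a member of $A$ for a non-member
cannot increase $\sum_{i\in A}y_i$. We may therefore label the bodies so that
$y_1\ge\dots\ge y_N$ and $A=\{1,\dots,k\}$. For $\delta_i=y_i-r\xi_i$, definition (\ref{rdef}) gives
\begin{equation}\label{Gamma}
\Gamma_l\equiv\sum_{i\le l}\delta_i\le0\quad\mbox{for all }l,\qquad \Gamma_k=\Gamma_N=0 .
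\end{equation}
In particular $\delta_k\ge0\ge\delta_{k+1}$, so that $d_{ij}\equiv y_i-y_j>0$ for $i\le k<j$.
The convexity of $d^{-2}$ yields
\begin{equation}\label{tangent}
\frac1{r^2(\xi_i-\xi_j)^2}\ge\frac1{d_{ij}^2}+\frac{2(\delta_i-\delta_j)}{d_{ij}^3}.
\end{equation}
We sum this over $i\le k<j$. The weights $\alpha_i=\sum_{j>k}2d_{ij}^{-3}$ are non-decreasing in
$i$, and the weights $\beta_j=\sum_{i\le k}2d_{ij}^{-3}$ are non-increasing in $j$. After a
summation by parts, the last term of (\ref{tangent}) contributes
\[
\sum_{i\le k}\alpha_i\delta_i-\sum_{j>k}\beta_j\delta_j
=\sum_{i<k}(\alpha_i-\alpha_{i+1})\Gamma_i-\sum_{k<j<N}(\beta_j-\beta_{j+1})\Gamma_j\ge0 .
\]
Together with (\ref{sigma}), this bounds the attraction between $A$ and the other bodies:
\begin{equation}\label{cut}
\frac1N\sum_{i\le k<j}\frac{d_{ij}}{|\bx_i-\bx_j|^3}
\le\frac1N\sum_{i\le k<j}\frac1{d_{ij}^2}\le\frac{\sigma_k}{r^2}.
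\end{equation}
Keep $A$ and $\bn$ fixed. The smooth function $\tilde r(t)=\sigma_k^{-1}\sum_{i\in A}\bn\cdot\bx_i(t)$
touches $r(t)$ from below at $t_0$. The forces inside $A$ cancel in its second derivative, and
(\ref{cut}) gives
\begin{equation}\label{kepler}
\ddot{\tilde r}(t_0)\ge r-\frac1{r^2}.
\end{equation}

For $r>1$ the right side exceeds $r-1$, so the maximum principle applies to $f=r-1$. Hence every
future bound motion satisfies $r(t)\le1+(r(0)-1)_+e^{-t}$, and every bound motion satisfies
$r\le1$. In ordinary units, \emph{a bound system of $N$ equal masses obeys at all times}
\begin{equation}\label{main1}
|\bx_i(t)|\le\xi_1\,\rmax,\qquad
\Big|\sum_{i\in A}\bx_i(t)\Big|\le\sigma_{|A|}\,\rmax .
\end{equation}

The static chain attains these bounds, and it is the only bound motion that does. To see this,
suppose $r(t_0)=1$. Then $\tilde r$ has a maximum at $t_0$, which forces equality throughout
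(\ref{cut}). The first equality places all bodies on the line along $\bn$. By strict convexity
the second makes all $\delta_i$ equal, hence zero. So $\bx_i=\xi_i\bn$, and the accelerations
vanish. Each function $|\sum_{i\le l}\bx_i(t)|$ now has a maximum at $t_0$. Its first derivative
shows that $\sum_{i\le l}\dot\bx_i$ has no component along $\bn$, and its second derivative that
there is no transverse component. All bodies are therefore at rest.

We can also return to the question of \cite{BBN} and follow a test body at $\bz$ in the
time-dependent field of such a bound system. Take $\bn=\bz/|\bz|$. By (\ref{main1}) the numbers
$y_j=\bn\cdot\bx_j$ are majorized by the $\xi_j$, so $\sum\phi(y_j)\le\sum\phi(\xi_j)$ for every
convex $\phi$ \cite{MOA}. For $|\bz|>\xi_1$ this gives
\[
\frac{\dd^2|\bz|}{\dd t^2}\ge|\bz|-\frac1N\sum_j\frac1{(|\bz|-\xi_j)^2}.
\]
Let $z_N$ be the unique zero of the right side beyond $\xi_1$. For $|\bz|>z_N$ the right side
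exceeds $|\bz|-z_N$. Thus \emph{every bound test orbit satisfies}
\begin{equation}\label{test}
|\bz(t)|\le z_N\,\rmax .
\end{equation}
A test body at rest on the axis of the chain gives equality. For a single central mass
($N=1$, $\xi_1=0$) we have $z_1=1$ and recover (\ref{rmax}).

\section{Velocity bounds}

Inequality (\ref{kepler}) also limits the rate at which the system can expand. The effective
potential for radial motion is $U_{\rm eff}=-1/r-r^2/2$. A test particle comes to rest
asymptotically at its maximum if it has the velocity
\begin{equation}\label{vc}
v(r)=(1-r)\sqrt{1+2/r},\qquad v\,v'=r-r^{-2}.
\end{equation}
For $r>1$, $|v|$ is the non-relativistic minimal velocity of \cite{BBN}. We will need
\begin{equation}\label{vprop}
v(r)\ge-r,\qquad -v'(r)=\frac{1+r^{-1}+r^{-2}}{\sqrt{1+2/r}}\ge1 .
\end{equation}

Locally in time, the function (\ref{rdef}) is a maximum of finitely many smooth functions. It is
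therefore the sum of a convex and a smooth function, and the singular part of $\ddot r$ is
non-negative. At almost every instant $r$ has a second order Taylor expansion, to which
(\ref{kepler}) applies. Hence $\ddot r\ge r-r^{-2}$ as distributions.

Let $\dot r$ denote the right derivative, and put $\zeta=\dot r-v(r)$. Then (\ref{vc}) gives
$\dot\zeta\ge-v'(r)\,\zeta$. If $\zeta(t_0)>0$, the inequalities (\ref{vprop}) yield first
$\zeta(t)\ge\zeta(t_0)e^{t-t_0}$ and then $\dot r+r\ge\zeta(t_0)e^{t-t_0}$. Consequently
\begin{equation}
r(t)\ge\zeta(t_0)\sinh(t-t_0)
\end{equation}
for as long as the solution exists, and the system is not future bound. It follows that
\emph{every future bound system of equal masses obeys}
\begin{equation}\label{vel}
\dot r\le(1-r)\sqrt{1+2/r}.
\end{equation}
The cut-off is attained at every value of $r$, by the motions $\bx_i=r(t)\xi_i\bn$ with
$\dot r=v(r)$. It can be tested on the positions and velocities at a single instant. In
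particular, a system with $r>1$ can remain bound only if it contracts with at least the speed $|v(r)|$.

\section{Extension for arbitrary matter}

We now allow unequal masses and continuous distributions. We define a radius $R$ by
$R^3=X\rmax^3$, where $X$ is given by one of the following expressions:
\begin{align}
X&=3\ln(M/m)+4 &&\mbox{for $N\ge2$ bodies with masses $m_i\ge m$},\label{Xa}\\
X&=8(N-1) &&\mbox{for $N\ge2$ bodies with arbitrary masses},\label{Xb}\\
X&=\tfrac32\ln(\Delta X)+4 &&\mbox{for continuous matter with $\rho\le2\Delta\rv$}.\label{Xc}
\end{align}
In (\ref{Xc}) we assume $\Delta\ge1$ and take the larger root, which exceeds $13/2$. We will show
that \emph{in each case a bound system, together with all bound test orbits in its field, is
contained at all times in the ball}
\begin{equation}\label{main2}
|\bx|\le R=X^{1/3}\rmax .
\end{equation}

In this section and the next, lengths are measured in units of $R$. The acceleration is then
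$\bx+\bg/X$, where $\bg$ is the Newtonian field of a distribution of unit mass. We compare the
system with a homogeneous unit ball, whose mass per unit length along any axis is
\begin{equation}
\lambda_*(y)=\tfrac34(1-y^2)_+ .
\end{equation}
This profile is suggested by its known role for long chains \cite{Lin,Dub}. For a unit vector
$\bn$, let $\lambda$ be the actual distribution of the mass in $y=\bn\cdot\bx$. Define
\begin{equation}\label{Ddef}
u(s)=\int(y-s)_+\,\dd\lambda,\qquad u_*(s)=\int(y-s)_+\lambda_*\,\dd y,\qquad
D(t)=\max_{\bn,s}\,(u-u_*).
\end{equation}
The function $D$ is continuous, and $0\le D\le\ell$. Since $u_*(1)=0$, the equality $D=0$ implies
that there is no matter outside the unit ball. Our aim is to verify (\ref{mp}) for $f=D$.

Suppose $D(t_0)>0$ and let $(\bn,s)$ be a maximizing pair. Both distributions have mean zero, so
$u-u_*$ is unchanged under $(\bn,s)\to(-\bn,-s)$, and we may take $s\ge0$. Since $u$ is convex and
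$u_*$ is differentiable, $u$ must be differentiable at $s$, with $u'(s)=u_*'(s)$. This means that the
plane $y=s$ carries no mass, and that both distributions have the same mass $\mu$ beyond it. As
$u(s)>0$, we have $\mu>0$ and thus $s<1$. With $P=1-s^2$,
\begin{equation}\label{mub}
\mu=\tfrac14(1-s)^2(2+s),\qquad
b\equiv\int_s^1y\lambda_*\,\dd y=\tfrac3{16}P^2=\tfrac13\lambda_*(s)^2 ,
\end{equation}
and
\begin{equation}\label{moment}
\int_{y>s}y\,\dd\lambda=u(s)+s\mu=D+b .
\end{equation}

The maximum also prevents matter from crowding near the plane. Let $\nu^+$ and $\nu^-$ be the
distributions of the distance $p=|y-s|$ for the matter with $y>s$ and $y<s$, respectively. Let
$\nu_*^\pm$ be the same objects for $\lambda_*$. For $a>0$,
\[
\int(a-p)_+\,\dd\nu^\pm=u(s\pm a)-u(s)\pm a\mu ,
\]
and this is at most the same expression formed with $u_*$. A bounded, convex, non-increasing function
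of $p>0$ is a constant plus a positive superposition of the functions $(a-p)_+$. For every such
function $\phi$ we therefore have
\begin{equation}\label{convex}
\int\phi\,\dd\nu^\pm\le\int\phi\,\dd\nu_*^\pm .
\end{equation}

Now keep $\bn$ and $s$ fixed and let $t$ vary. Near $t_0$, in the sense of distributions,
\begin{equation}\label{udd}
\partial_t^2u\ge\int_{y>s}y\,\dd\lambda-\frac FX,\qquad
F=\int_{y>s}\int_{y'<s}\frac{y-y'}{|\bx-\bx'|^3}\,\dd m\,\dd m' .
\end{equation}
Here $F$ is the attraction across the plane, the forces on one side having cancelled. For point
masses (\ref{udd}) is an identity, since no body lies on the plane. For continuous matter, test
(\ref{fluid}) with a smooth convex function $\varphi(\bx)$. This gives
\[
\frac{\dd^2}{\dd t^2}\int\varphi\,\dd m\ge\int\nabla\varphi\cdot(\bx+\bg/X)\,\dd m ,
\]
because $\rho\,\bv\otimes\bv+\Pi$ and the Hessian of $\varphi$ are positive semi-definite. Letting
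$\varphi\to(y-s)_+$ gives (\ref{udd}) by dominated convergence. In both cases the right side of
(\ref{udd}) is continuous at $t_0$. In the second case this follows from the weak continuity and
boundedness of $\rho$, which make $\bg$ bounded and continuous in $t$.

In the next section we deduce from (\ref{convex}) that
\begin{equation}\label{key}
F\le Xb .
\end{equation}
By (\ref{moment}), the right side of (\ref{udd}) is then at least $D(t_0)$ at $t_0$. Since $u-u_*$
touches $D$ from below, (\ref{mp}) holds. We conclude that
\begin{equation}\label{Ddecay}
D(t)\le D(0)\,e^{-t}
\end{equation}
for future bound systems, and that $D\equiv0$ for bound ones. This proves (\ref{main2}) for the
matter itself. It also shows that in every direction a bound system is at least as concentrated
as the homogeneous ball of radius $R$, in the sense that $u\le u_*$.

The argument tolerates external forces. A continuous tidal acceleration of modulus at most $f_0$
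lowers the right side of (\ref{udd}) by at most $f_0$, so (\ref{decay}) applies to $D-f_0$. Hence
$D\to0$ also for a bound remnant whose former members recede from it to infinity.

\section{Attraction across a plane}

It remains to prove (\ref{key}) and to treat test bodies. For $0<\epsilon\le2$ we introduce the
bounded, convex, decreasing kernel
\begin{equation}
K(d)=\begin{cases}(3\epsilon-2d)/\epsilon^3,&0\le d\le\epsilon,\\ 1/d^2,&d\ge\epsilon.\end{cases}
\end{equation}
With this force law, the net pull of $\lambda_*$ towards the origin at a point $0\le y\le1$ is
\[
\gamma(y)=\int_0^\infty K(d)\,h(d)\,\dd d,\qquad h(d)=\lambda_*(y-d)-\lambda_*(y+d).
\]
We claim that
\begin{equation}\label{gamma}
\gamma(y)\le y\,Q(1-y^2),\qquad
Q(P)\equiv\frac32\ln\frac{\max(P,2\epsilon)}{\epsilon^2}+\frac52 .
\end{equation}

To prove this, note that $K$ is the average of the sharply cut kernels $\theta(d-\eta)/d^2$, where
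$\eta/\epsilon=w$ is distributed on $(0,1)$ with density $6w(1-w)$. The mean of $\ln(\epsilon/\eta)$
is $5/6$. Put $\alpha=1-y$ and $\beta=1+y$. Then $h=3yd$ for $d\le\alpha$,
$h=\frac34(\alpha\beta+2yd-d^2)$ for $\alpha\le d\le\beta$, and $h=0$ beyond. For $\eta\le\beta$,
with $\omega=\max(\alpha,\eta)$, integration gives
\[
\int_\eta^\infty\frac{h}{d^2}\,\dd d
=\frac{3y}2\ln\frac{\beta\omega}{\eta^2}-\frac34(\beta-\omega)\Big(1-\frac\alpha\omega\Big)
\le\frac{3y}2\ln\frac{\max(1-y^2,2\epsilon)}{\eta^2}.
\]
For $\eta>\beta$ the integral vanishes, while the last expression is non-negative since
$\eta\le\epsilon\le2$. Averaging over $\eta$ proves (\ref{gamma}).

Applying (\ref{convex}) once in each variable, we obtain
\begin{equation}\label{far}
\iint K(p+q)\,\dd\nu^+(p)\,\dd\nu^-(q)\le\iint K(p+q)\,\dd\nu_*^+\,\dd\nu_*^-
=\int_s^1\gamma\lambda_*\,\dd y\le b\,Q(P).
\end{equation}
The equality holds because the forces within $y>s$ cancel. The last step uses $1-y^2\le P$.

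Consider first point masses. For $s\ge0$ we have $\lambda_*(s+p)\le\lambda_*(s)$ and
$\lambda_*(s-q)\le\lambda_*(s)+\frac32sq$. Let a body lie at a distance $p_i$ from the plane on the
side $y>s$, or at a distance $q_i$ on the other side. Use (\ref{convex}) with $\phi=(2p_i-p)_+$ or
$\phi=(2q_i-q)_+$, and keep only this body on the left. The result is
\begin{equation}\label{gap}
m_i\le2\lambda_*(s)\,p_i,\qquad\mbox{respectively}\qquad m_i\le2\lambda_*(s)\,q_i+2sq_i^2 .
\end{equation}
Thus the selected plane passes through a gap.

In case (\ref{Xa}) choose $\epsilon=m/(2\lambda_*(s))=2m/(3P)$. This is admissible because
$m\le\mu\le\lambda_*(s)$. By (\ref{gap}), all pairs across the plane have $p_i+q_j\ge\epsilon$, so $F$
is bounded by (\ref{far}). Since $P\le1$ and $m\le1/2$,
\[
Q(P)=\frac32\ln\max\Big(\frac{9P^3}{4m^2},\frac{3P}m\Big)+\frac52
\le3\ln\frac3{2m}+\frac52<X .
\]

In case (\ref{Xb}), inequality (\ref{convex}) bounds the pull of the matter beyond the plane on a unit
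mass at $q_i$ by
\[
\int\frac{\dd\nu_*^+}{(p+q_i)^2}\le\min\Big(\frac{\lambda_*(s)}{q_i},\frac\mu{q_i^2}\Big).
\]
By (\ref{gap}), each body with $y<s$ then contributes at most $2\lambda_*(s)^2+2s\mu\le8b$ to $F$.
There are at most $N-1$ such bodies, and (\ref{key}) follows.

For continuous matter there need be no gap, and the bound on the density takes its place. In the
present units it reads $\rho\le\rho_0=3\Delta X/4\pi$. Two points at distance $\varrho$, with separation
$d>0$ along $\bn$, satisfy
\begin{equation}\label{split}
\frac d{\varrho^3}\le K(d)+d\Big(\frac1{\varrho^3}-\frac1{\epsilon^3}\Big)_+ .
\end{equation}
The first term is covered by (\ref{far}). The integral of the second over a plane of fixed $d=w\epsilon$
is $\pi(2-3w+w^3)$ for $w\le1$, and zero otherwise. Its contribution to the pull on a point at distance
$p$ from the plane is therefore at most $\rho_0W(p)$, where
\[
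W(p)=\pi\epsilon\int_{\min(p/\epsilon,1)}^1(2-3w+w^3)\,\dd w,\qquad
W(0)=\frac{3\pi\epsilon}4,\qquad\int_0^\infty W\,\dd p=\frac{\pi\epsilon^2}5 .
\]
The function $W$ is convex and non-increasing, so (\ref{convex}) applies again and gives
\begin{equation}\label{near}
F\le b\,Q(P)+\rho_0\min\Big(\frac{\pi\epsilon^2}5\lambda_*(s),\ \frac{3\pi\epsilon}4\mu\Big).
\end{equation}
Put $\kappa^2=1/(\Delta X)<2/13$ and choose $\epsilon=\max(\kappa\sqrt P,2\kappa^2)$. Then
$\max(P,2\epsilon)=\epsilon^2/\kappa^2$, so that
\[
Q(P)=\tfrac32\ln(\Delta X)+\tfrac52=X-\tfrac32 .
\]
If $P\ge4\kappa^2$, the last term of (\ref{near}) is at most $9P^2/80=3b/5$. If $P<4\kappa^2$, it is at
most $9\mu/8$. In the latter case $s^2>5/13$, hence $s^2+s>1$, and (\ref{mub}) gives $\mu<4b/3$. In both
cases the term is at most $3b/2$. This completes the proof of (\ref{key}).

Finally, consider a test body at $|\bz|>1$ in the field of a bound system, and let $\bn=\bz/|\bz|$.
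Since $D=0$, the value $s=1$ maximizes $u-u_*$. Thus (\ref{convex}) holds for $\nu^-$ with $s=1$. The
inward component of $\bg(\bz)$ is at most $X$ in each of the three cases.
\begin{itemize}
\item In case (\ref{Xa}), the argument leading to (\ref{gap}), with $\lambda_*\le3/4$, gives
$q_i\ge2m/3$. With $\epsilon=2m/3$ the pull is at most $\gamma(1)\le\frac32\ln(3/m)+\frac52<X$.
\item In case (\ref{Xb}), (\ref{gap}) gives $m_i\le2q_i^2$, and the pull is at most $2N\le X$.
\item In case (\ref{Xc}), we use (\ref{split}) with $\epsilon=2\kappa^2$. The pull is at most
$\gamma(1)+\rho_0W(0)\le X-\frac32+\frac98$.
\end{itemize}
Therefore $\dd^2|\bz|/\dd t^2\ge|\bz|-1$, and the maximum principle gives $|\bz|\le1$ on bound orbits.
This establishes (\ref{main2}) in full.

\section{Maximal configurations}

We now show that the logarithms in (\ref{Xa}) and (\ref{Xc}) are necessary and have the correct
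coefficients.

For the chain, (\ref{main2}) gives $\xi_1^3\le X=3\ln N+4$. To obtain a lower bound, put
$y_i=\xi_i/X^{1/3}$, and define $s_k$ by $\int_{s_k}^1\lambda_*\,\dd y=k/N$. The chain is bound, so
$u(s_k)\le u_*(s_k)$, which implies $N^{-1}\sum_{i\le k}y_i\le\frac13\lambda_*(s_k)^2$. With
(\ref{sigma}) this becomes
\begin{equation}\label{chain1}
\sum_{i\le k<j}\frac1{(y_i-y_j)^2}\le\frac X3N^2\lambda_*(s_k)^2 .
\end{equation}
Let $k'=\min(k,N-k)$ and $h_n=\sum_{l\le n}1/l$. For each $l\le k'$ there are exactly $l$ pairs
$i\le k<j$ with $j-i=l$. The sum of $(j-i)^{-2}$ over all these pairs is therefore $h_{k'}$.
H\"older's inequality and (\ref{chain1}) then give
\[
\sum_{i\le k<j}\frac{y_i-y_j}{(j-i)^3}\ge\sqrt{\frac3X}\;\frac{h_{k'}^{3/2}}{N\lambda_*(s_k)} .
\]
We sum over $k$. A pair with $j-i=l$ occurs $l$ times on the left, and
$\sum_i(y_i-y_{i+l})\le2ly_1$. Hence
\begin{equation}\label{chain2}
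2y_1h_N\ge\sqrt{\frac3X}\,\sum_{k=1}^{N-1}\frac{h_{k'}^{3/2}}{N\lambda_*(s_k)} .
\end{equation}
Now $\lambda_*(s_k)$ lies between two constant multiples of $(k'/N)^{1/2}$. Comparing the sums with
integrals of piecewise monotonic functions, we find
\[
\sum_k\frac1{N\lambda_*(s_k)}\ge2-O(N^{-1/2}),\qquad
\sum_k\frac{\ln(N/k')}{N\lambda_*(s_k)}=O(1).
\]
By convexity, $h_{k'}^{3/2}\ge(\ln k')^{3/2}\ge(\ln N)^{3/2}-\frac32(\ln N)^{1/2}\ln(N/k')$. Inserting
this in (\ref{chain2}) gives $y_1\ge1-O(1/\ln N)$, that is
\begin{equation}\label{asym}
\xi_1^3=3\ln N+O(1).
\end{equation}
This agrees with the length of an ion chain obtained from density functional theory in \cite{Dub}.

For continuous matter we return to the units of Section 2. Take a homogeneous prolate spheroid with
density $2\Delta\rv$, major semi-axis $a$ and eccentricity $\chi$. It has unit mass if
$\Delta a^3(1-\chi^2)=1$. Its interior field is $\bg=-A_\parallel\bx_\parallel-A_\perp\bx_\perp$, with
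\cite{Cha}
\[
A_\parallel=\frac{3({\rm artanh}\,\chi-\chi)}{a^3\chi^3},\qquad A_\parallel+2A_\perp=3\Delta .
\]
We impose $A_\parallel=1$, so that $\Lambda$ cancels gravity along the axis. This is the marginal case of
the equilibrium conditions for ellipsoids discussed in \cite{BBN,BMN}. As $\chi$ runs from $0$ to $1$,
every $\Delta\ge1$ occurs, and $a\ge1$. Rigid rotation about the axis with
$\Omega^2=A_\perp-1=\frac32(\Delta-1)$ balances the transverse force. We thus have an exact stationary
solution of (\ref{fluid}) with $\Pi=0$. For $\Delta=1$ it is the ball of radius $\rmax$. Using
${\rm artanh}\,\chi=\ln(1+\chi)+\frac12\ln(\Delta a^3)$ and $\chi-\ln(1+\chi)<1/3$, we obtain
\begin{equation}\label{spheroid}
a^3>\tfrac32\ln(\Delta a^3)-1 .
\end{equation}
This differs from (\ref{Xc}) only in the constant. \emph{The supremum $R_\Delta$ of the radii of all
bound systems with mass $M$ and density $\rho\le2\Delta\rv$ therefore satisfies}
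\begin{equation}\label{main3}
\left(\frac{R_\Delta}{\rmax}\right)^3=\frac32\ln\Delta+\frac32\ln\ln\Delta+O(1),\qquad\Delta\to\infty .
\end{equation}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|}\hline
$\Delta$ & lower bound on $R_\Delta/\rmax$ & upper bound on $R_\Delta/\rmax$\\ \hline
$10^{2}$ & $2.09$ & $2.47$\\ \hline
$10^{6}$ & $2.90$ & $3.11$\\ \hline
$10^{30}$ & $4.78$ & $4.86$\\ \hline
$10^{44}$ & $5.41$ & $5.48$\\ \hline
\end{tabular}
\end{center}
\caption{The largest radius of a bound system. The entries can be checked by substitution in
(\ref{spheroid}) and (\ref{Xc}).}
\end{table}

Table 1 shows that the two bounds are close even at moderate densities. Its last line lies above
nuclear density. The spherical value $\rmax$ is thus exceeded by sufficiently elongated systems, by a
factor which is unbounded in principle. Yet over the whole range of the table this factor stays below
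$5.5$, whatever the shape, the substructure and the internal motion.

For point masses our proofs do not use the dimension of space, and they apply in particular to central
configurations. For equal masses, (\ref{main1}) shows that the chain is the unique central configuration
of largest radius, and (\ref{asym}) replaces the quadratic growth in (\ref{MZ}) by the true logarithmic
one. For arbitrary masses, (\ref{Xb}) improves (\ref{MZ}) for every $N\ge4$.

\section{Conclusions}

The expectation of \cite{BBN} that $\rmax$ remains the relevant scale for many bodies holds as an upper
bound, with two qualifications. The mass in (\ref{rmax}) must be the total mass, and the radius must be
multiplied by the cube root of a logarithm. For equal masses we have found the exact maximal extension
(\ref{main1}), the exact limit (\ref{test}) on test orbits and the exact velocity cut-off (\ref{vel}). For
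matter of bounded density, (\ref{main3}) fixes the cube of the maximal radius up to an additive constant.
These results hold at every instant and require no symmetry, virialization or averaging in time.

They refer to isolated systems in the Newtonian limit with $\Lambda$, and we have not proved a general
relativistic version. They are ceilings and do not predict typical sizes; the chain, for instance, is
unstable under dilation. We have not decided whether the spheroid of Section 7 is exactly maximal at
finite $\Delta$, or whether (\ref{Xb}) can be replaced by a logarithm of $N$ for arbitrary masses. A
many-body counterpart of the maximal angular momentum of \cite{BBN} also remains to be found.

\end{document}
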